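# Dissipative intermittency of particle trajectories from the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local scaling exponents of Lagrangian velocity increments pass through a dip near the dissipative time, which the multifractal model reproduces with a fitted crossover function. We derive the dip from the Navier–Stokes equations, assuming two single-time Eulerian laws: an upper bound on structure functions and Nelkin's lower bound on velocity-gradient moments. For every order $p\ge2$, the Lagrangian structure function is obtained in closed form at all lags below its inertial range, to leading order in $\log Re$ and with no crossover parameter. The fourth-order local exponent must fall at least to half of its multifractal inertial value, that is, to $0.86$ against $1.71$ for the usual log-Poisson exponents.

---

Velocity fluctuations along particle paths underlie stochastic models of dispersion and mixing [1], and they are hardest to describe at the time lags where viscosity begins to act. Arnèodo *et al.* [2] compared eight experiments and simulations and found a common curve for the fourth-order local exponent. It starts from 2 at short lags, falls through a dip near the Kolmogorov time $\tau_\eta$, and recovers to an inertial plateau. They reproduced it by adding three ingredients to the multifractal (MF) model [3]: a dimensional bridge from spatial to temporal increments [4], a fluctuating viscous cutoff [5,6], and an interpolation formula with a fitted exponent $\beta=4$, which they related to trapping in vortex filaments. Benzi and Biferale [7] then found the dip in shell models, which have no filaments, and saw it deepen with the Reynolds number.

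These descriptions and their later refinements [8] remain phenomenological, and the analogous bridge for the energy dissipation has recently been questioned [9]. The rigorous results are one-sided. Isett [10], for the Euler equations, and Chang [11], for the Navier–Stokes equations, bound the roughness of trajectories by the spatial Hölder norm of the velocity. Such bounds cannot show that a dip exists.

In this Letter the dissipative part of the curve is derived from the equations of motion, with no assumption on trajectories, filaments or the shape of the crossover. There are two results. The first gives the structure functions throughout the crossover. The second forces the dip and bounds its depth, using gradient moments of only two low orders. Both rest on a lower bound for Lagrangian increments in terms of the viscous force.

We consider statistically stationary solutions of

$$a\equiv D_tu=-\nabla\Pi+\nu\Delta u+f,\qquad \nabla\cdot u=0, \tag{1}$$

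in a $2\pi$-periodic box, with $D_t=\partial_t+u\cdot\nabla$ and large-scale units in which $Re=1/\nu$. At each $\nu$, the velocity has zero spatial mean and is smooth, with finite moments of all derivatives. The force is solenoidal, bounded and confined to finitely many Fourier modes, uniformly in $\nu$. Brackets denote the average over the ensemble and over space, and $\|g\|_m=\langle|g|^m\rangle^{1/m}$. Isotropy is not required.

A tracer released at a uniformly distributed point $y$ has position $X_t(y)$ and velocity $v_t(y)$. With $\delta_\tau v=v_\tau-v_0$, the structure functions and local exponents are

$$S_p(\tau)=\langle|\delta_\tau v|^p\rangle,\qquad \zeta(p,\tau)=\frac{d\log S_p}{d\log S_2}. \tag{2}$$

Summing moments over Cartesian components instead changes $S_p$ by a bounded factor, which affects nothing below. We write $\bar\zeta(p;\tau_1,\tau_2)$ for the slope of the chord of $\log S_p$ against $\log S_2$ between two lags. If $S_2$ increases there, as (2) presupposes, Cauchy's mean value theorem gives an intermediate lag at which $\zeta=\bar\zeta$.

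Let the Eulerian exponents $z_q$, $q\ge3$, be differentiable, increasing and strictly concave, with $z_3=1$ and $z_3'<1/3$. Nelkin's gradient exponents $\rho(n)$ [3,12] are defined by

$$n=\tfrac12(q+z_q),\qquad \rho(n)=\tfrac12(q-z_q). \tag{3}$$

Thus $\rho(2)=1$, and $n/2<\rho(n)<n$ for $n>2$. The derivative $x_n=\rho'(n)=(1-z_q')/(1+z_q')$ is continuous, strictly increasing and lies in $(1/2,1)$. With $\delta_ru=u(y-r)-u(y)$, our hypotheses are

$$\langle|\delta_ru|^q\rangle\lesssim|r|^{z_q}\qquad(q\ge3,\ |r|\le1), \tag{A}$$

$$\langle|\nabla u|^n\rangle\gtrsim Re^{\rho(n)}\qquad(n>2). \tag{B}$$

Here $F\lesssim G$ means $F\le\Lambda^CG$ for large $Re$, where $\Lambda$ is a fixed function with $\log Re\le\Lambda=Re^{o(1)}$. Constants $C$ may depend on the orders, but never on $Re$, the scale or the lag. If (A) and (B) hold with constant prefactors, one takes $\Lambda=\log Re$.

For $p\ge2$, define $n_p$, $\xi(p)$ and $P_n$ by

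$$\rho(n_p)=\frac p2,\qquad \xi(p)=n_p-\frac p2,\qquad P_n(\tau)=\tau^nRe^{\rho(n)}. \tag{4}$$

Then $\xi(p)=z_{p+\xi(p)}$, so $\xi(p)$ is the inertial exponent of the MF bridge [4,13], and $\xi(2)=1$. We shall see that (A) implies the reverse of (B). Hence $P_n(\tau)$ is just the moment $\langle(\tau|\nabla u|)^n\rangle$, up to a factor $Re^{o(1)}$.

The first result is that, for $p\ge2$ and $\tau=Re^{-x}$ with fixed $x>x_2$,

$$Re^{-o(1)}\min_{2\le n\le3p/2}P_n(\tau)\ \le\ \Big(\frac\tau\nu\Big)^{p/2}S_p(\tau)\ \le\ Re^{o(1)}\min_{n_p\le n\le3p/2}P_n(\tau). \tag{5}$$

The unconstrained minimum lies at the order $n(x)$ that solves $\rho'(n)=x$, with $n(x)=\infty$ if there is no solution. The two bounds therefore coincide for $x\ge x_{n_p}$, that is, at all lags below the inertial range of order $p$:

$$S_p(\tau)=Re^{o(1)}\Big(\frac\nu\tau\Big)^{p/2}\min_{n_p\le n\le3p/2}P_n(\tau). \tag{6}$$

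In this limit the slope of $\log S_p$ against $\log\tau$ is $\min\{n(x),3p/2\}-p/2$. Taking chords between $Re^{-x}$ and $Re^{-x'}$, and letting first $Re\to\infty$ and then $x'\downarrow x$, we obtain

$$\bar\zeta\ \to\ \frac{\min\{n,3p/2\}-p/2}{\min\{n,3\}-1},\qquad n=n(x)\ge n_p. \tag{7}$$

As a function of $n$, this curve is the same for all Eulerian exponents, which only fix its endpoint $n_p$. It descends from the smooth value $p/2$ to $\xi(p)/\min\{n_p-1,2\}$, which is below $\xi(p)$ for every $p>2$.

The second result concerns orders with $n_p>3$. There are lags $\tau_1=Re^{-x_{n_p}+o(1)}$ and $\tau_2=Re^{-x_3+o(1)}$ such that

$$\bar\zeta(p;\tau_1,\tau_2)\le\frac{\xi(p)}2+C\,\frac{\log\Lambda}{\log Re}. \tag{8}$$

This needs (B) only at $n=3$ and $n=n_p$. It describes a true dip: we also show that the mean slope over the inertial range is asymptotically at least $\xi(p)$.

Table I gives the values for the log-Poisson exponents $z_q=q/9+2[1-(2/3)^{q/3}]$ [14], the longitudinal fit of Ref. [2]. For these, $\xi(4)=1.71$, and (8) applies to all $p>3.15$. The transverse fit of Ref. [2] has $\xi(4)=1.59$ and gives the bound $0.79$.

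| $n$ | $x$ | slope of $S_2$ | slope of $S_4$ | limit of $\zeta(4)$ |
|---|---|---|---|---|
| $2$–$3$ | $0.549$–$0.591$ | $n-1$ | $1.71^*$ | $1.71/(n-1)^*$ |
| $3$–$3.71$ | $0.591$–$0.618$ | $2$ | $1.71^*$ | $0.855^*$ |
| $3.71$–$6$ | $0.618$–$0.686$ | $2$ | $n-2$ | $(n-2)/2$ |
| $>6$ | $>0.686$ | $2$ | $4$ | $2$ |

*TABLE I. Limiting logarithmic slopes at $\tau=Re^{-x}$. Unstarred entries follow from (A) and (B). Starred entries also require the upper bound in (5) to be attained, as the MF model assumes. Without that assumption, the mean of $\zeta(4)$ over the second row is still at most $0.855$.*

We now derive (5) and (8) in four steps. By incompressibility and stationarity, a field sampled along tracers has the same moments as at fixed points. We use this throughout.

The first step is an estimate for a single shell of wavenumbers. Let $\ell_j=2^{-j}$, $j\ge0$, and let $\chi(\ell_jk)$ be a smooth radial partition of unity, with $\chi$ supported in $1/2<|k|<2$. Let $K_j(r)=\ell_j^{-3}K(r/\ell_j)$ be the matrix kernel with symbol $\chi(\ell_jk)(1-kk/k^2)$. It decays rapidly, has zero integral and annihilates gradients. We have $u=\sum_ju_j$ with $u_j=K_j*u$. By Bernstein's inequalities, $\|u_j\|_m$, $\ell_j\|\nabla u_j\|_m$ and $\ell_j^2\|\Delta u_j\|_m$ agree up to constants.

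Convolve (1) with $K_j$ and insert $u(y-r)=u(y)+\delta_ru$ in the quadratic term, as in Ref. [15]. Of the two terms linear in $\delta_ru$, one vanishes by incompressibility and the other is $u\cdot\nabla u_j$. This gives

$$D_tu_j=\nu\Delta u_j+f_j+R_j,\qquad R_j=-\int[(\delta_ru\cdot\nabla)K_j(r)]\,\delta_ru\,dr. \tag{9}$$

Put $E_m(\ell)=\sup_{|r|\le\ell}\|\delta_ru\|_m$. Since $\|\delta_ru\|_m\le(1+|r|/\ell)E_m(\ell)$, we have $\|u_j\|_m\le CE_m(\ell_j)$ and $\|R_j\|_m\le CE_{2m}(\ell_j)^2/\ell_j$. In a stationary state, the viscous term in (9) is bounded in norm by $C\|f_j+R_j\|_m$, as proved in note [16]. Hence, for $m>1$,

$$\|D_tu_j\|_m+\frac{\nu}{\ell_j^2}\|u_j\|_m\le C\Big[\frac{E_{2m}(\ell_j)^2}{\ell_j}+\|f_j\|_m\Big]. \tag{10}$$

The force acts on finitely many shells. On these, each bound used below for the first term on the right is at least of order one, so the force is absorbed in it.

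The second step draws Eulerian consequences from (A). Fix $n>2$ and write $\rho=\rho(n)$, $q=n+\rho$ and $z=z_q=n-\rho$. Then $q/2<n<4n/3<q$. To a length $\ell$ we attach the viscous time $\sigma=\ell^2/\nu$ and the velocity $\lambda=\nu/\ell=\ell/\sigma$, so that $\ell^z=\lambda^qP_n(\sigma)$. We claim that

$$\langle|u_j|^m\rangle\lesssim\lambda_j^mP_n(\sigma_j),\qquad q/2\le m\le q. \tag{11}$$

For $m=q$ this follows from (A), and for $m=q/2$ from (A) and (10). Hölder's inequality gives the orders in between.

Now use (11) with $n$ replaced by a nearby order $n'$, and with $m=n$:

$$\langle|\nabla u_j|^n\rangle\lesssim\sigma_j^{\,n'-n}Re^{\rho(n')}. \tag{12}$$

Since $\rho'<1$, we have $P_{n+\delta}(\sigma)\le(\sigma/\nu)^\delta P_n(\sigma)$ for $\delta>0$. Taking $n'=n+\delta$, the norms $\|\nabla u_j\|_n$ with $\ell_j<\nu^2$ thus sum geometrically to less than $Re^{\rho/n}$ by a power of $Re$. There are only $O(\log Re)$ other shells, and for them we take $n'=n$. It follows that $\langle|\nabla u|^n\rangle\lesssim Re^\rho$.

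Interpolating between $E_n(\ell)\le\ell\|\nabla u\|_n$ and (A), we get

$$E_m(\ell)^m\lesssim\lambda^mP_n(\sigma),\qquad n\le m\le q. \tag{13}$$

At $m=4n/3$, this gives $E_m(\ell)^2/\ell\lesssim\nu^{1/2}Re^{3\rho/(2n)}$, independently of $\ell$. Insert this bound in (10) and sum over shells, again using the order $n+\delta$ for $\ell_j<\nu^2$. The result is

$$\|a\|_{2n/3}\lesssim\nu^{1/2}Re^{3\rho/(2n)}. \tag{14}$$

The third step is the upper bound in (5). It adapts to moments the splitting of scales used in Refs. [10,11]. For $\ell\le1$, let $u^>$ collect the shells with $\ell_j\le\ell$, and $u^<$ the rest. Because $0<z/q<1/2$, summing (A) and (10) over shells gives

$$\|u^>\|_q\lesssim\ell^{z/q},\qquad \|D_tu^<\|_{q/2}\lesssim\ell^{2z/q-1}.$$

The increment $\delta_\tau v$ is a difference of two values of $u^>$ plus the time integral of $D_tu^<$. By Markov's inequality,

$$\mathrm{Prob}(|\delta_\tau v|>V)\lesssim\ell^zV^{-q}+(\tau/V)^{q/2}\ell^{z-q/2}.$$

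Choose $\ell=V\tau$ when $V\tau\le1$. Otherwise use $\|u\|_q\lesssim1$ alone. This yields

$$\mathrm{Prob}(|\delta_\tau v|>V)\lesssim\tau^zV^{-2\rho}\min\{1,(V\tau)^{-z}\}. \tag{15}$$

Set $V_\tau=(\nu/\tau)^{1/2}$. Then $\tau^z=V_\tau^{2\rho}P_n(\tau)$, while (14) and $\|\delta_\tau v\|_m\le\tau\|a\|_m$ give $S_{2n/3}(\tau)\lesssim V_\tau^{2n/3}P_n(\tau)$. Use this moment for increments below $V_\tau$, and integrate (15) above $V_\tau$. For all $\tau\le1$,

$$S_p(\tau)\lesssim(\nu/\tau)^{p/2}P_n(\tau),\qquad 2n/3\le p<2\rho(n). \tag{16}$$

The range of orders is $n_p<n\le3p/2$. By continuity of $\rho$, this proves the upper bound in (5).

At the endpoint $p=2\rho$, we bound increments below $\tau^{z/p}$ trivially and integrate (15) above that value:

$$S_p(\tau)\lesssim\tau^{\xi(p)}\log(2/\tau). \tag{17}$$

The fourth step is the lower bound. Fix an order $n>2$ at which (B) holds. Since only $O(\log Re)$ shells matter, one of them satisfies $\langle|\nabla u_j|^n\rangle\gtrsim Re^\rho$. From now on $\ell$, $\sigma$ and $\lambda$ refer to this shell, and $P=P_n(\sigma)$. Comparison with (12) at $n'=n\pm\delta$ gives $\sigma^{\pm\delta}\gtrsim Re^{\rho(n)-\rho(n\pm\delta)}$. As $\delta$ is arbitrarily small,

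$$\sigma=Re^{-x_n+o(1)}. \tag{18}$$

In particular, the shell is unforced.

Let $Y=\ell^2|\Delta u_j|/\lambda$ at time zero. Our choice of shell gives $\langle Y^n\rangle\gtrsim P$, while (11) gives $\langle Y^{q/2}\rangle\lesssim P$ and $\langle Y^q\rangle\lesssim P$. As in the Paley–Zygmund inequality,

$$\langle Y^n\rangle\le\kappa^{n-q/2}\langle Y^{q/2}\rangle+\langle Y^q\rangle^{n/q}\,\mathrm{Prob}(Y>\kappa)^{1-n/q}.$$

With $\kappa=\Lambda^{-C}$ and $C$ large, the first term on the right is at most half of the left side. Therefore

$$\mathrm{Prob}(Y>\kappa)\gtrsim P. \tag{19}$$

It remains to show that the viscous force in these events changes particle velocities, and is cancelled neither by the pressure nor by the motion at later times. The pressure is removed by the identity $K_j*a=\nu\Delta u_j$. We evaluate this identity at $X_s(y)$ and change the integration variable to the particle label $y'\in\mathbb R^3$:

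$$\nu\Delta u_j(X_s(y),s)=\int\Phi_s\,\dot v_s(y')\,dy',\qquad \Phi_s=K_j\big(X_s(y)-X_s(y')\big).$$

Integration by parts in time gives the exact relation

$$\nu\int_0^\tau\Delta u_j(X_s(y),s)\,ds=\int\Phi_\tau\,\delta_\tau v(y')\,dy'-\int_0^\tau\!ds\int\dot\Phi_s\,\delta_sv(y')\,dy'. \tag{20}$$

We estimate its three terms for $\theta=\tau/\sigma\le1$.

Call the first term on the right $M$. In terms of the particle positions at time $\tau$, it is the convolution of $K_j$ with the increments. Young's inequality gives $\langle|M|^p\rangle\le CS_p(\tau)$ for every $p\ge1$.

In the last term, $\dot\Phi_s=[v_s(y)-v_s(y')]\cdot\nabla K_j$ contains an Eulerian increment at time $s$. Return to positions at that time and apply the inequalities of Minkowski and Hölder. The inner integral then has a norm of order $n/2$ at most $CE_n(\ell)S_n(s)^{1/n}/\ell$. By (13), $E_n(\ell)\lesssim\lambda P^{1/n}$. By (16) with $p=n$, we have $S_n(s)^{1/n}\lesssim\lambda(s/\sigma)^{1/2}P^{1/n}$. After integration over $s$, the norm of the last term is thus $\lesssim\lambda\theta^{3/2}P^{2/n}$.

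On the left, replacing the integrand by its initial value gives a vector of modulus $\theta\lambda Y$. Equation (9) also holds with $\Delta K_j$ in place of $K_j$. Together with (10), this shows that $\|D_t\Delta u_j\|_{n/2}\le CE_n(\ell)^2/\ell^3$. The error of the replacement therefore has norm at most $C\nu\tau^2E_n(\ell)^2/\ell^3\lesssim\lambda\theta^2P^{2/n}$.

Altogether,

$$\theta\lambda Y\le|M|+N,\qquad \|N\|_{n/2}\lesssim\lambda\theta^{3/2}P^{2/n}.$$

Markov's inequality gives $\mathrm{Prob}(N>\theta\lambda\kappa/2)\lesssim(\theta^{1/2}/\kappa)^{n/2}P$. If $\theta\le\Lambda^{-C}$ with $C$ large, this is less than half of the probability in (19). Then $|M|>\theta\lambda\kappa/2$ with probability $\gtrsim P$. Hence, for every $p\ge1$,

$$S_p(\tau)\gtrsim(\theta\lambda)^pP=\nu^{p/2}\,\tau^p\,\sigma^{\,n-3p/2}Re^{\rho(n)},\qquad \tau\le\Lambda^{-C}\sigma. \tag{21}$$

Both results now follow. Let $\tau=Re^{-x}$. By (18), the bound (21) applies to every $n>2$ with $x_n<x$. If $x>x_{3p/2}$, take $n=3p/2$, for which $\sigma$ drops out. Otherwise let $n$ increase to $n(x)$, so that $x_n\to x$. In both cases the right side of (21) becomes $(\nu/\tau)^{p/2}P_n(\tau)$ at the order that minimizes $P_n$ on $[2,3p/2]$, up to an arbitrarily small power of $Re$. This proves the lower bound in (5).

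For (8), let $\tau_1$ and $\tau_2$ be the values of $\Lambda^{-C}\sigma$ at the orders $n_p$ and $3$. By (18), $L=\log(\tau_2/\tau_1)=(x_{n_p}-x_3+o(1))\log Re$. At $n=n_p$, (21) gives $S_p(\tau_1)\gtrsim\tau_1^{\xi(p)}$, and (17) gives $S_p(\tau_2)\lesssim\tau_2^{\xi(p)}$. At $n=3$, (14) and (21) bound $S_2(\tau)$ from both sides by $\nu Re^{\rho(3)}\tau^2$ for all $\tau\le\tau_2$. Between the two lags, $\log S_p$ therefore rises by at most $\xi(p)L+C\log\Lambda$, while $\log S_2$ rises by $2L+O(\log\Lambda)$. This is (8).

For the inertial range, take a large-scale lag $T$ at which $S_2$ is of order one. Then $S_p(T)\ge S_2(T)^{p/2}$ is bounded below. At $\tau=Re^{-x}$, (6) shows that $\log S_2/\log\tau\to1$ as $Re\to\infty$ and $x\downarrow x_2$. With (17), the lower limit of $\bar\zeta(p;\tau,T)$ is thus at least $\xi(p)$, as claimed.

These results clarify the role of the parameter $\beta$. A steepest-descent evaluation of the formula of Ref. [2], in the manner of Ref. [6], gives the exponents in (6) for any $\beta$. Its dissipative scaling is therefore a consequence of (1), (A) and (B).

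The formula itself, however, cannot be exact when $\beta>2$. It gives $S_2=A\tau^2[1+O(\tau^\beta)]$ at short lags. For any stationary signal with spectral measure $\mu$,

$$4S_2(\tau)-S_2(2\tau)=16\int\sin^4(\omega\tau/2)\,d\mu(\omega).$$

If $\beta>2$, the left side is $o(\tau^4)$. Fatou's lemma then forces $\int\omega^4d\mu=0$, so the signal is constant. The value $\beta=4$ can only be an approximate fit.

In summary, under Eulerian MF scaling the Navier–Stokes equations require a Lagrangian dip, whatever the geometry of the intense events. The crossover moves to $\tau/\tau_\eta\to0$, because $x_n>1/2$, and its width in $\log\tau$ grows like $\log Re$. Its limiting shape is universal as a function of the order $n$, rather than of $\tau/\tau_\eta$. The approach to this limit is slow. At $Re=10^5$, the first three rows of Table I span only a factor of about 5 in $\tau$. The prefactors left undetermined here, including any effect of filaments, therefore still matter in present data.

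Two questions remain open. Hypotheses (A) and (B) have not been proved from (1). Nelkin's scaling has numerical support [17], but it has been disputed for transverse gradients [18]. The bound (8) tolerates small violations: if $\Lambda=Re^d$ with $d$ small, (12) at fixed $\delta$ still separates $\tau_1$ from $\tau_2$, and the same argument gives $\xi(p)/2+O(d)$. The other question is whether (A) and (B) also make the upper bound in (5) an equality at longer lags, which would establish the starred entries of Table I.

---

[1] F. Toschi and E. Bodenschatz, Annu. Rev. Fluid Mech. **41**, 375 (2009).

[2] A. Arnèodo *et al.*, Phys. Rev. Lett. **100**, 254504 (2008).

[3] U. Frisch, *Turbulence* (Cambridge University Press, 1995).

[4] M. S. Borgas, Phil. Trans. R. Soc. A **342**, 379 (1993); L. Biferale *et al.*, Phys. Rev. Lett. **93**, 064502 (2004).

[5] G. Paladin and A. Vulpiani, Phys. Rev. A **35**, 1971 (1987); L. Chevillard *et al.*, Phys. Rev. Lett. **91**, 214502 (2003).

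[6] U. Frisch and M. Vergassola, Europhys. Lett. **14**, 439 (1991).

[7] R. Benzi and L. Biferale, arXiv:0907.0492.

[8] L. Chevillard *et al.*, arXiv:1112.1036; B. Viggiano *et al.*, arXiv:1909.09489.

[9] J. Bec, R. Mukherjee, S. Mukherjee and S. S. Ray, arXiv:2611.03029.

[10] P. Isett, arXiv:1307.0565.

[11] M.-Y. Chang, arXiv:2605.22006.

[12] M. Nelkin, Phys. Rev. A **42**, 7226 (1990).

[13] O. Kamps, R. Friedrich and R. Grauer, arXiv:0809.4339.

[14] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).

[15] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[16] Let $w$ be a component of $u_j$, and let $J=\langle|w|^{m-2}|\nabla w|^2\rangle$, the average being restricted to $w\ne0$. Multiply (9) by $|w|^{m-2}w$ and average. The material derivative drops out, leaving
$$\nu(m-1)J\le\|w\|_m^{m-1}\|f_j+R_j\|_m.$$
For $m<2$, first replace $w^2$ by $w^2+\epsilon$ and use Fatou's lemma. It then suffices to show that $\|w\|_m^m\le C\ell_j^2J$. For $m\le2$, this follows from $\|w\|_m\le C\ell_j\|\nabla w\|_m$ and Hölder's inequality, $\|\nabla w\|_m^m\le J^{m/2}\|w\|_m^{m(1-m/2)}$. For $m\ge2$, write $w=\nabla\cdot b$ with $b=\nabla\Delta^{-1}w$, so that $\|b\|_m\le C\ell_j\|w\|_m$. Then
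$$\|w\|_m^m=-(m-1)\langle|w|^{m-2}b\cdot\nabla w\rangle\le C\ell_jJ^{1/2}\|w\|_m^{m/2}.$$
The inequality $\|w\|_m^m\le C\ell_j^2J$ is due to F. Planchon, C. R. Acad. Sci. Paris I **330**, 21 (2000), and R. Danchin, Commun. Partial Differ. Equ. **26**, 1183 (2001). Ref. [11] controls the viscous force along trajectories in a similar way.

[17] J. Schumacher, K. R. Sreenivasan and V. Yakhot, New J. Phys. **9**, 89 (2007).

[18] D. Buaria and K. R. Sreenivasan, arXiv:2307.04846.
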